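\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\hp}{\hat\psi}
\newcommand{\KK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{\bf A Short Proof of Synchronisation for a Periodically Driven Impurity in the Isotropic XY Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Corsi and Genovese states that the isotropic XY chain, weakly and periodically
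forced at one site, approaches a periodic state at the rate $t^{-1/2}$. We give a short proof
in which a conservation law replaces the renormalised perturbation series. The argument does
not distinguish between regimes, and it applies to all frequencies and amplitudes.
\end{abstract}

\section{Introduction}

A periodically forced quantum system in contact with an infinite medium is expected to
end up oscillating with the period of the force. One of the few models where this can be
checked is the isotropic XY chain with a transverse field on a single site $\kappa$,
\[
H_L(t)=-g\sum_{j=1}^{L-1}\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\big)
-v(t)\sigma^z_\kappa\,,\qquad v(t):=V_0+hV(\w t)\,.
\]
Here $g,\w>0$, the numbers $V_0,h$ are real, and
$V(\varphi)=\sum_{n\ne0}V_ne^{in\varphi}$ is a smooth real function with zero mean on
$\T:=\R/2\pi\Z$.

The model goes back to Abraham, Barouch, Gallavotti and Martin-L\"of \cite{ABGM}.
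Its synchronisation with the forcing is the main theorem of Corsi and Genovese \cite{CG1}.
Our purpose is to prove that theorem in a simpler way.

\subsection{The one-particle equation}

For $L\to\infty$ the state of the chain, started at time $t_0$, is encoded in the unique
continuous solution of the Volterra equation
\begin{equation}\label{volterra}
\hp_{t_0}(\xi,t)=1-i\int_{t_0}^tJ_0(g(t-s))\,e^{ig\xi(t-s)}\,v(s)\,\hp_{t_0}(\xi,s)\dd s\,,
\qquad\xi\in[-1,1]\,,
\end{equation}
where $J_0$ is the Bessel function; see \cite{ABGM,CG1}. One passes to the position $x\in\Z$ by
\[
\psi(x,t):=\frac1{2\pi}\int_{-\pi}^{\pi}e^{iqx}\,\hp(\cos q,t)\dd q\,.
\]
As in \cite{CG1}, the Schr\"odinger equation with memory for $\psi_{t_0}(x,t)$ is understood in
its Duhamel form \eqref{volterra}, which is our starting point. Putting $t_0=-\infty$ gives the
asymptotic equation
\begin{equation}\label{asymptotic}
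(I+iW_\infty)\hp=1\,,\qquad
W_\infty f(\xi,t):=\int_{-\infty}^tJ_0(g(t-s))\,e^{ig\xi(t-s)}\,v(s)f(\xi,s)\dd s\,.
\end{equation}
This equation is posed in $L^2_\xi$. The integral is improper, and for periodic $f$ it
diverges in general at the finitely many \emph{thresholds}, the points $\xi\in[-1,1]$ with
$g\xi\in\pm g+\w\Z$.

\subsection{Main result}

In \cite{CG1} it is assumed that $V$ is analytic, that $0<h\ll\w$, and that one of the
following holds:
\begin{itemize}
\item[\bf(a)] $V_0\ne0$ (the non-degenerate case);
\item[\bf(b)] $V_0=0$ and $g/\w\le\frac12-\e$ for some $\e>0$ (the moderately resonant regime).
\end{itemize}
Our proof does not use these assumptions, so we state the theorem without them.

\begin{theorem}
Let $g,\w>0$ and $V_0,h\in\R$. There is a continuous function $\hp_\infty$ on
$[-1,1]\times\T$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\hp_\infty(\xi,\w t)$ solves \eqref{asymptotic} for every $\xi$ which is not a
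threshold. Moreover $\psi_\infty\in L^2_xC^\infty_t$, that is,
$\sum_{x\in\Z}\|\psi_\infty(x,\cdot)\|_{C^k(\T)}^2<\infty$ for all $k$.
\item[\rm(ii)] The map $h\mapsto\hp_\infty\in C([-1,1]\times\T)$ is real analytic outside a
locally finite subset of $\R$. In particular it is analytic for $0<h<\gamma_0\w$, with
$\gamma_0=\gamma_0(g/\w,V_0/\w,V)>0$. For all but finitely many $\xi$, the map
$h\mapsto\hp_\infty(\xi,\cdot)$ is also analytic at $h=0$.
\item[\rm(iii)] For every $x\in\Z$ there is a constant $C_x$ such that, for all $t>t_0$,
\[
|\psi_{t_0}(x,t)-\psi_\infty(x,\w t)|\le\frac{C_x}{\sqrt{t-t_0}}\,.
\]
\end{itemize}
\end{theorem}

In regime {\bf(b)} one can take $\gamma_0$ to depend only on $\e$ and $V$, and for
$0<h<\gamma_0\w$ the rate in (iii) holds uniformly in $x$ and in $\xi$
(Appendix~\ref{appA}). In case {\bf(a)} it is in general necessary to fix $x$, because of a
bound state (Appendix~\ref{appB}).

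\subsection{Discussion and summary}

In \cite{CG1} the periodic solution is built from a series in $h$ with singular terms. The
terms are indexed by linear trees and resummed, in one way for {\bf(a)} and in another for
{\bf(b)}. The convergence is then studied order by order, with the help of two appendices on
oscillatory integrals and Hilbert transforms. The sequel \cite{CG2} refines the resummation so
as to reach low frequencies, for small $h$ and $2g/\w\notin\Z$.

We do not expand in $h$. We observe that \eqref{volterra} has the conservation law
\begin{equation}\label{norm}
\sum_{x\in\Z}|\psi_{t_0}(x,t)|^2=1\,.
\end{equation}
Fredholm theory leaves only two possible obstructions to existence and convergence. The periodic
solution might have a pole in $\xi$, and $\psi_{t_0}(x,t)$ might contain terms growing like
$\sqrt{t-t_0}$ or $\log(t-t_0)$. Both contradict \eqref{norm}. Thus the resonances never have
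to be located, estimated or excluded.

The framework is not new. Working with periodic functions of time is the method of Howland and
Yajima \cite{H,Y}, and $\psi_\infty$ is a matrix element of a wave operator of their theory.
The closest precedent is the work of O.~Costin, R.~D.~Costin, Lebowitz and Rokhlenko on
ionisation \cite{CLR,CCLR,CCL}. They combine the Laplace transform, controlled by unitarity in a
half plane, with the Fredholm alternative and an analysis of square root branch points.
Summing over periods and continuing the result meromorphically is Vainberg's approach to
time-periodic problems \cite{V}. Reading off time decay from square root singularities is
classical \cite{JK,FS}. What we add is the use of \eqref{norm} to remove both obstructions.

Apart from basic functional and complex analysis, we quote two formulae for Bessel functions,
\eqref{bessel} and \eqref{laplace}, and one textbook fact on holomorphic functions of two
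variables, stated in Section~\ref{sec:h}. No result of \cite{CG1,CG2} is used.

Section~\ref{sec:asy} contains the proof of (i) and (ii), and Section~\ref{sec:finite} that of
(iii). The two appendices concern uniformity and are not needed for the Theorem.

\section{The asymptotic solution}\label{sec:asy}

Rescaling time replaces $(g,V_0,h,\w)$ by $(g/\w,V_0/\w,h/\w,1)$, so from now on $\w=1$.
This section is devoted to the following statement.

\begin{prop}\label{prop:asy}
There is $\hp_\infty\in C([-1,1]\times\T)$ satisfying {\rm(i)} and {\rm(ii)}.
\end{prop}

We write $L^2$ and $H^k$ for the Lebesgue and Sobolev spaces on $\T$, with normalised measure.
For fixed $x\in\Z$ and $\tau\to\infty$ one has \cite[8.451]{GR}
\begin{equation}\label{bessel}
j_x(\tau):=\frac1{2\pi}\int_{-\pi}^\pi e^{iqx+ig\tau\cos q}\dd q=i^xJ_x(g\tau)
=\frac{c_x^+e^{ig\tau}+c_x^-e^{-ig\tau}}{\sqrt\tau}+O(\tau^{-3/2})
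\end{equation}
with some constants $c_x^\pm$. For $\Im z>0$ one has \cite[6.611]{GR}
\begin{equation}\label{laplace}
-i\int_0^\infty J_0(g\tau)e^{iz\tau}\dd\tau=\frac1{d(z)}\,,\qquad d(z):=\sqrt{z-g}\,\sqrt{z+g}\,,
\end{equation}
with principal square roots. The function $d$ is holomorphic off $[-g,g]$, and $d(z)-z$ is
bounded. On the real axis we use the boundary values from above, namely
$d(y)=i\sqrt{g^2-y^2}$ for $|y|\le g$ and $d(y)=\sign(y)\sqrt{y^2-g^2}$ otherwise.

\subsection{The conservation law}

On $L^2([-\pi,\pi],\mathrm dq/2\pi)$ consider the bounded self-adjoint operators
\[
\mathcal H(t)f:=(g\cos q)f+v(t)\langle1,f\rangle\,1\,.
\]
Let $U(t,s)$ be their unitary propagator, so that $i\partial_tU=\mathcal H(t)U$ and $U(s,s)=I$.
Set
\[
K(t,\tau):=\langle1,U(t,t-\tau)1\rangle\,,\qquad\tau\ge0\,.
\]
The function $K$ is continuous and $2\pi$-periodic in $t$, and $|K|\le1$. Since
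$\langle1,e^{-ig\tau\cos q}\rangle=J_0(g\tau)$, Duhamel's formula gives
\begin{equation}\label{duhamel}
K(t,\tau)=J_0(g\tau)-i\int_0^\tau J_0(gs)\,v(t-s)\,K(t-s,\tau-s)\dd s\,.
\end{equation}

\begin{lemma}\label{lem:norm}
The identity \eqref{norm} holds, and for $T\ge0$
\begin{equation}\label{formula}
\hp_{t-T}(\xi,t)=1-i\int_0^TK(t,\tau)\,v(t-\tau)\,e^{ig\xi\tau}\dd\tau\,.
\end{equation}
\end{lemma}

\begin{proof}
Call $u(t,T)$ the right hand side. Inserting \eqref{duhamel} and exchanging the integrals, we get
\[
u(t,T)=1-i\int_0^TJ_0(gs)\,e^{ig\xi s}\,v(t-s)\,u(t-s,T-s)\dd s\,.
\]
So $t\mapsto u(t,t-t_0)$ solves \eqref{volterra}, which proves \eqref{formula}. Next, fix $t$.
The unit vectors $\phi(T):=e^{igT\cos q}\,\overline{U(t-T,t)1}$ satisfy $\phi(0)=1$ and
\[
\phi'(T)=-iK(t,T)\,v(t-T)\,e^{igT\cos q}\,.
\]
Hence $\phi(T)=\hp_{t-T}(\cos q,t)$, and \eqref{norm} follows from Parseval's identity.
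\end{proof}

\subsection{The resolvent}

For $\Im z>0$ define a bounded operator $R(z):L^2\to C(\T)$ by
\begin{equation}\label{R}
(R(z)f)(t):=-i\int_0^\infty K(t,\tau)\,e^{iz\tau}f(t-\tau)\dd\tau\,.
\end{equation}
Let $G(z)$ be the same operator with $J_0(g\tau)$ in place of $K(t,\tau)$. Then
\eqref{duhamel} gives $R=G(I+vR)$. By \eqref{laplace}, $G(z)$ is the inverse of
\[
D(z):H^1\to L^2\,,\qquad D(z)e^{int}:=d(z-n)\,e^{int}\,.
\]
Hence $R(z)$ maps $L^2$ into $H^1$ and is a right inverse of
\[
A(z):=D(z)-v\,.
\]
For $\Im z\ge0$ the operator $A(z)-i\partial_t$ is bounded on $L^2$, so it is compact from $H^1$
to $L^2$. Therefore $A(z):H^1\to L^2$ is Fredholm of index zero. It follows that
$R(z)=A(z)^{-1}$ for $\Im z>0$.

Near a real point $z_0$ we write $z=z_0+\zeta^2$. The upper half plane corresponds to the
quadrant $\mathcal Q:=\{\zeta\neq0:0<\arg\zeta<\pi/2\}$.

\begin{lemma}\label{lem:local}
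Let $z_0,h_*\in\R$. There are a finite rank operator $F:H^1\to L^2$ and a family of operators
$B(\zeta,h):L^2\to H^1$, holomorphic near $(0,h_*)\in\C^2$, with the following property. For
$(\zeta,h)\in\mathcal Q\times\R$ near $(0,h_*)$, the matrix $M:=(I-FB)|_{\Ran F}$ is invertible
and $R=R(z_0+\zeta^2)$ satisfies
\begin{equation}\label{reduction}
R=B(I+FR)\,,\qquad FR=M^{-1}FB\,.
\end{equation}
In particular, for each real $h$, the function $\zeta\mapsto R(z_0+\zeta^2)$ extends
meromorphically from $\mathcal Q$ to a disc centred at $0$, with values in the bounded operators
from $L^2$ to $H^1$.
\end{lemma}

\begin{proof}
Those of the numbers $z_0-n\pm g$, $n\in\Z$, which do not vanish are bounded away from zero.
So each factor $\sqrt{z_0-n\pm g+\zeta^2}$ either equals $\zeta$ or extends holomorphically from
$\mathcal Q$ to a disc independent of $n$. On that disc $d(z_0+\zeta^2-n)+n$ is bounded uniformly
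in $n$. Thus $A(z_0+\zeta^2)$ extends to a holomorphic function of $(\zeta,h)$.

Since the index is zero, there is a finite rank $F$ such that $A+F$ is invertible at $(0,h_*)$,
and hence nearby. Put $B:=(A+F)^{-1}$. For $(\zeta,h)\in\mathcal Q\times\R$ the operator
$I-FB=AB$ is injective, so $M$ is invertible. The first identity in \eqref{reduction} is
$(A+F)R=I+FR$, and applying $F$ to it gives the second. The last claim follows from Cramer's
rule, taking $h_*=h$.
\end{proof}

\subsection{Existence and regularity}

For $\Im z>0$ let $\Psi(z):=d(z)R(z)1\in H^1$. Since $A(z)1=d(z)-v$, we also have
$\Psi(z)=1+R(z)v$. By \eqref{formula} and Fubini's theorem, $\Psi$ is therefore an Abel mean of
the solutions at finite time:
\begin{equation}\label{abel}
\Psi(g\xi+i\eta)(t)=\eta\int_0^\infty e^{-\eta T}\,\hp_{t-T}(\xi,t)\dd T\,,\qquad\eta>0\,.
\end{equation}
So \eqref{norm} and Minkowski's inequality give, for all $t$ and all $\eta>0$,
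\begin{equation}\label{L2}
\frac1{2\pi}\int_{-\pi}^\pi|\Psi(g\cos q+i\eta)(t)|^2\dd q\le1\,.
\end{equation}

Let $z_0\in[-g,g]$. By Lemma~\ref{lem:local}, $\Psi(z_0+\zeta^2)$ is meromorphic at $\zeta=0$.
Suppose it has a pole there, and choose $t$ at which the leading Laurent coefficient does not
vanish. Then $|\Psi(y+i0)(t)|^2\ge c/|y-z_0|$ for real $y\ne z_0$ near $z_0$, with $c>0$.
By Fatou's lemma this contradicts \eqref{L2}. So there is no pole, and $\Psi$ extends
continuously to $[-g,g]+i[0,1]$, with values in $H^1$. We define
\begin{equation}\label{def}
\hp_\infty(\xi,\cdot):=\Psi(g\xi)\,,\qquad\text{so that}\qquad
D(g\xi)\hp_\infty=d(g\xi)+v\,\hp_\infty\,.
\end{equation}

If $\xi$ is not a threshold, the frequencies $g\xi-n\pm g$ are bounded away from zero. By
\eqref{bessel} and an integration by parts, the integrals
$-i\int_0^TJ_0(g\tau)e^{i(g\xi-n)\tau}\dd\tau$ are then bounded uniformly in $n$ and $T$, and they
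converge as $T\to\infty$. The limit is $1/d(g\xi-n)$, by \eqref{laplace} and Abel's theorem. The
Fourier series of $v\hp_\infty\in H^1$ converges absolutely, so we may integrate term by term:
\[
-iW_\infty\hp_\infty=D(g\xi)^{-1}(v\hp_\infty)=\hp_\infty-1\,.
\]
This is \eqref{asymptotic}.

Finally, $v$ and the multiplier $D(g\xi)-i\partial_t$ are bounded on every $H^k$, uniformly in
$\xi$. Hence \eqref{def} gives $\sup_\xi\|\hp_\infty(\xi,\cdot)\|_{H^k}<\infty$ by induction on $k$.
By Parseval's identity $\sum_x\|\psi_\infty(x,\cdot)\|_{H^k}^2<\infty$ for all $k$, and (i) follows
from the embedding $H^{k+1}\subset C^k(\T)$.

\subsection{Analyticity in the amplitude}\label{sec:h}

We use the following consequence of the Weierstrass preparation theorem
\cite[Chapter~0, \S1]{GH}. Germs of holomorphic functions at a point of $\C^2$ form a unique
factorisation domain, and two coprime germs have no common zero in some punctured neighbourhood of
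that point.

Fix $h_*\in\R$ and $z_0\in[-g,g]$. By \eqref{reduction},
\[
\Psi=B(d+F\Psi)\,,\qquad F\Psi=d\,M^{-1}FB1\,,
\]
where $d=d(z_0+\zeta^2)$ is holomorphic in $\zeta$. Each of the finitely many coordinates $c$ of
$F\Psi$ is therefore a quotient $P_1/P_2$ of coprime holomorphic germs at $(0,h_*)$. For small
$r>0$ let
\[
\Gamma:=\{\zeta\in\overline{\mathcal Q}:\ |\zeta|\le r\,,\ z_0+\zeta^2\in[-g,g]\}\,,
\]
and take a real $h$ with $0<|h-h_*|<r$. We have just seen that $c(\cdot,h)$ is continuous up to
$\Gamma$, so the identity $P_1=cP_2$ persists on $\Gamma\times\{h\}$. A zero of $P_2$ on this set
would be a common zero of $P_1$ and $P_2$, so there is none. Hence $\Psi$ extends holomorphically
in $(\zeta,h)$ to a neighbourhood of the compact set $\Gamma\times\{h\}$.

Finitely many of the intervals $\{z_0+\zeta^2:\zeta\in\Gamma\}$ cover $[-g,g]$. Thus
$h\mapsto\hp_\infty\in C([-1,1],H^1)$ is analytic in a punctured real neighbourhood of every
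$h_*\in\R$. This is the first claim in (ii), and $h_*=0$ gives the second.

At $h=0$ the operator $A(g\xi)$ is diagonal, with entries $d(g\xi-n)-V_0$. It is invertible for
all but finitely many $\xi\in[-1,1]$. For such $\xi$, the function
$\hp_\infty=d(g\xi)A(g\xi)^{-1}1$ is analytic at $h=0$.
Proposition~\ref{prop:asy} is proved. \qed

\section{Finite time analysis}\label{sec:finite}

It remains to prove (iii). Since $|\psi_{t_0}(x,t)|\le1$ and $\psi_\infty$ is bounded, only large
values of $T=t-t_0$ matter.

\begin{prop}\label{prop:rate}
For every $x\in\Z$ one has $\psi_{t-T}(x,t)=\psi_\infty(x,t)+O(T^{-1/2})$ as $T\to\infty$,
uniformly in $t$.
\end{prop}

We cut $K$ into periods and form the generating function:
\[
K_m(t,s):=K(t,s+2\pi m)\,,\quad s\in[0,2\pi]\,,\qquad
\KK(z):=\sum_{m\ge0}K_m\,e^{2\pi imz}\,,\quad\Im z>0\,.
\]
We regard both as elements of the Banach space $Y$ of bounded functions from $\T$ to
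$L^2(0,2\pi)$, with the supremum norm.

\begin{lemma}\label{lem:K}
There are finitely many $z_j\in\R$ and $\alpha_j,\beta_j\in Y$ such that, in the norm of $Y$,
\begin{equation}\label{Km}
K_m=\sum_je^{-2\pi imz_j}\big(\alpha_j+\beta_j\,m^{-1/2}\big)+O(m^{-3/2})\,.
\end{equation}
\end{lemma}

\begin{proof}
By the Riesz representation theorem, a bounded operator $S:L^2\to C(\T)$ has a kernel in $Y$,
defined by $(Sf)(t)=\int_0^{2\pi}S(t,s)f(t-s)\dd s$. The map from $S$ to its kernel is linear and
bounded. By \eqref{R}, $\KK(z)$ is $ie^{-izs}$ times the kernel of $R(z)$. So
Lemma~\ref{lem:local} shows that $\KK(z_0+\zeta^2)$ is meromorphic at $\zeta=0$ for every real
$z_0$. Since $|K|\le1$, we have $\|\KK(z)\|=O(1/\Im z)$ near the real axis, and the pole has order
at most two:
\begin{equation}\label{laurent}
\KK(z_0+\zeta^2)=k_2\,\zeta^{-2}+k_1\,\zeta^{-1}+k_0+O(\zeta)\,.
\end{equation}
In particular $\KK$ continues holomorphically to a disc around $z_0$, slit along its downward
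radius. Now $\KK$ has period $1$. By compactness there are $\eta>0$ and finitely many $z_j$,
distinct modulo $1$, such that $\KK$ continues to $\{\Im z>-2\eta\}$ with vertical cuts going down
from the points of $z_j+\Z$.

Choose a real $a$ different from all the $z_j$ modulo $1$. In
\[
K_m=\int_{a+i}^{a+1+i}\KK(z)\,e^{-2\pi imz}\dd z
\]
we push the contour down to $\Im z=-\eta$, going around the cuts. The two lateral sides cancel,
and the bottom contributes $O(e^{-2\pi m\eta})$. At $z_j$, the first term of \eqref{laurent} is a
simple pole in $z$ and contributes $e^{-2\pi imz_j}\alpha_j$, with $\alpha_j=-2\pi ik_2$. On the
two sides of the cut $z=z_j-iy$ one has $\zeta=\pm e^{-i\pi/4}\sqrt y$. So $k_0$ cancels, and the
other terms contribute a constant times
\[
e^{-2\pi imz_j}\int_0^\eta\big(k_1\,y^{-1/2}+O(y^{1/2})\big)e^{-2\pi my}\dd y
=e^{-2\pi imz_j}\,\frac{k_1}{\sqrt{2m}}+O(m^{-3/2})\,.\qedhere
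\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
All the estimates below are uniform in $t$. In the position variable \eqref{formula} reads
\begin{equation}\label{position}
\psi_{t-T}(x,t)=\delta_{x0}-i\int_0^TK(t,\tau)\,v(t-\tau)\,j_x(\tau)\dd\tau\,.
\end{equation}
The $m$-th period contributes
\[
u_m(t):=-i\int_0^{2\pi}K_m(t,s)\,v(t-s)\,j_x(s+2\pi m)\dd s\,.
\]
By \eqref{bessel}, uniformly for $s\in[0,2\pi]$,
\[
j_x(s+2\pi m)=(2\pi m)^{-1/2}\sum_\pm c_x^\pm\,e^{\pm igs}\,e^{\pm2\pi igm}+O(m^{-3/2})\,.
\]
Multiplying by \eqref{Km} and collecting equal phases, we obtain
\[
u_m(t)=\sum_{\mu\in\Lambda}\mu^m\Big(\frac{a_\mu(t)}{\sqrt m}+\frac{b_\mu(t)}m\Big)+O(m^{-3/2})\,.
\]
Here $\Lambda$ is a finite subset of the unit circle, which we may assume to contain $1$, and the
functions $a_\mu,b_\mu$ are bounded.

Summation by parts shows that the terms with $\mu\ne1$ form convergent series, whose tails over
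$m\ge N$ are $O(N^{-1/2})$. The remainder has the same tail bound. Consequently
\[
\psi_{t-2\pi N}(x,t)=2a_1(t)\sqrt N+b_1(t)\log N+O(1)\,.
\]
By \eqref{norm} the left hand side has modulus at most $1$. This forces $a_1=b_1=0$. Hence
$\psi_{t-2\pi N}(x,t)$ converges to a limit $\ell(x,t)$, with error $O(N^{-1/2})$. An incomplete
period adds $O(T^{-1/2})$ to \eqref{position}, by $|K|\le1$ and \eqref{bessel}. Thus
\[
\psi_{t-T}(x,t)=\ell(x,t)+O(T^{-1/2})\,.
\]

To identify $\ell$, pass to the position variable in \eqref{abel} and let $\eta\to0$. The right
hand side tends to $\ell(x,t)$. The left hand side tends to $\psi_\infty(x,t)$, because $\Psi$ is
continuous on $[-g,g]+i[0,1]$.
\end{proof}

The proof of the Theorem is complete.

\appendix

\section{Uniformity in the moderately resonant regime}\label{appA}

We keep $\w=1$. Let $\Pi$ be the projection onto functions with zero mean. Suppose that
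$\Pi A(z)\Pi$ is invertible on such functions. Then $A(z)$ is invertible if and only if its Schur
complement
\begin{equation}\label{schur}
d(z)-V_0-h^2\Sigma\,,\qquad\Sigma=\Sigma(z,g,h):=\langle V,(\Pi A(z)\Pi)^{-1}V\rangle\,,
\end{equation}
does not vanish.

\begin{prop}
Assume {\bf(b)}. There is $\gamma_0=\gamma_0(\e,V)>0$ such that, for $0<h<\gamma_0$, the map
$h\mapsto\hp_\infty\in C([-1,1]\times\T)$ is analytic and
\[
\sup_{\xi,t}|\hp_{t-T}(\xi,t)-\hp_\infty(\xi,t)|=O(T^{-1/2})\,.
\]
In particular the rate in {\rm(iii)} holds in the norm of $\ell^2(\Z)$.
\end{prop}

\begin{proof}
We may assume $V\not\equiv0$. It suffices to show that $A(z)$ is invertible for all real $z$.
Indeed, we can then take $F=0$ in Lemma~\ref{lem:local}, so that $R$ is holomorphic in
$(\zeta,h)$. This gives the analyticity. It also gives $k_1=k_2=0$ in \eqref{laurent}, whence
$\|K_m\|=O(m^{-3/2})$ and $\int_T^\infty|K(t,\tau)|\dd\tau=O(T^{-1/2})$. The estimate then follows
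from \eqref{formula} and \eqref{abel}.

Multiplication by $e^{it}$ conjugates $A(z)$ to $A(z+1)$, so let $|z|\le\frac12$. For $n\ne0$ the
numbers $d(z-n)$ are real, with modulus at least $\e$. Thus $\Pi A\Pi$ is self-adjoint and
invertible, and $\Sigma$ is real and smooth, on the compact set
\[
|z|\le\tfrac12\,,\qquad0\le g\le\tfrac12-\e\,,\qquad|h|\,\|V\|_\infty\le\e/2\,.
\]
If $|z|<g$, then $d(z)$ is not real and \eqref{schur} does not vanish. If $g\le|z|\le\frac12$,
then $d(z)/z\ge0$, and it is enough to show that $\Sigma/z<0$.

Since $-(1/d)'(y)=y/d(y)^3\ge y^{-2}$ for $y>g$, we have
\begin{equation}\label{negative}
\frac{\Sigma(z,g,0)}z=\sum_{n\ge1}\frac{|V_n|^2}z\Big(\frac1{d(n+z)}-\frac1{d(n-z)}\Big)
\le-2\sum_{n\ge1}\frac{|V_n|^2}{n^2}<0\,.
\end{equation}
At $z=g=0$ the operator $A=i\partial_t-hV$ annihilates the periodic function
$\exp(-ih\int_0^tV)$. So $\Sigma(0,0,h)=0$ for all $h$ in the above range, and
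$|\partial_h\Sigma|\le C(|z|+g)\le2C|z|$ with $C=C(\e,V)$. Together with \eqref{negative}, this
gives $\Sigma/z<0$ for $0<h<\gamma_0(\e,V)$.
\end{proof}

\begin{rmk}
In this regime, for $|\xi|<1$, the time average of $\hp_\infty$ is $d/(d-h^2\Sigma)$ evaluated at
$z=g\xi$. Its coefficient of $h^2$ is $\Sigma(g\cos q,g,0)/(ig|\sin q|)$, which by
\eqref{negative} is not square integrable in $q$. So at $h=0$ the analyticity holds for fixed
$\xi$, as stated in (ii), but not in norm.
\end{rmk}

\section{The bound state in the non-degenerate case}\label{appB}

Here we explain why $x$ is fixed in (iii). Let $V_0\ne0$, and let
$E_0:=\sign(V_0)\sqrt{g^2+V_0^2}$ be the solution of $d(E_0)=V_0$. Assume that
$E_0\notin[-g,g]+\Z$, as is the case at high frequency.

For $h=0$ and real $z$, the diagonal operator $A(z)$ is invertible unless $z\in E_0+\Z$. In
particular $\hp_\infty$ is analytic at $h=0$ uniformly in $\xi$. For real $z$ near $E_0$ and small
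$h$, the function \eqref{schur} is real and analytic. By the implicit function theorem it has a
simple real zero $E_h$ close to $E_0$. So for small $h$ the only real pole of $R$ modulo $1$ is a
simple pole at $E_h$, with residue continuous in $h$. The proof of Lemma~\ref{lem:K} then gives
\[
K_m=e^{-2\pi imE_h}\alpha+O(m^{-3/2})\,,
\]
where $\alpha\in Y$ is continuous in $h$ and equals $(V_0/E_0)e^{-iE_0s}$ at $h=0$. Summing
geometric series in \eqref{formula} and in $\Psi=1+Rv$, we find for $T=2\pi N$, uniformly in $\xi$,
\begin{equation}\label{bound}
\hp_{t-T}(\xi,t)-\hp_\infty(\xi,t)=c_h(\xi,t)\,e^{i(g\xi-E_h)T}+O(T^{-1/2})\,,
\end{equation}
where
\[
c_h(\xi,t)=\frac{-i\int_0^{2\pi}\alpha(t,s)\,v(t-s)\,e^{ig\xi s}\dd s}{e^{2\pi i(g\xi-E_h)}-1}\,,
\qquad c_0(\xi,t)=\frac{V_0^2}{E_0(E_0-g\xi)}\,.
\]

For small $h$ the function $c_h$ has no zeros. So there is no convergence at any fixed $\xi$, nor
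in $\ell^2(\Z)$. In particular, for these parameters the convergence at fixed $\xi$ asserted in
\cite[Proposition~3.1]{CG1} fails. The main theorem of that paper is stated in the variable $x$,
and it holds by (iii).

Nor can $C_x$ be bounded in $x$. The function $1/c_h(\cos q,t)$ is smooth in $q$, so its Fourier
coefficients are summable. Dividing \eqref{bound} by $c_h$, a uniform constant would therefore
give $\sup_x|J_x(gT)|=O(T^{-1/2})$. But $J_x(gT)$ is of exact order $T^{-1/3}$ for
$x=\lfloor gT\rfloor$ \cite[\S10.19(iii)]{DLMF}.

\begin{thebibliography}{99}

\bibitem{ABGM} D.~B.~Abraham, E.~Barouch, G.~Gallavotti, A.~Martin-L\"of,
\emph{Dynamics of a local perturbation in the XY model, I and II},
Stud. Appl. Math. {\bf50} (1971) and {\bf51} (1972).

\bibitem{CG1} L.~Corsi, G.~Genovese,
\emph{Periodic driving at high frequencies of an impurity in the isotropic XY chain},
Comm. Math. Phys. {\bf354} (2017); arXiv:1609.07665.

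\bibitem{CG2} L.~Corsi, G.~Genovese,
\emph{Long time behaviour of a local perturbation in the isotropic XY chain under periodic forcing},
arXiv:1908.09035.

\bibitem{CCL} O.~Costin, R.~D.~Costin, J.~L.~Lebowitz,
\emph{Time asymptotics of the Schr\"odinger wave function in time-periodic potentials},
J. Stat. Phys. {\bf116} (2004); arXiv:math-ph/0608030.

\bibitem{CCLR} O.~Costin, R.~D.~Costin, J.~L.~Lebowitz, A.~Rokhlenko,
\emph{Nonperturbative analysis of a model quantum system under time periodic forcing},
arXiv:math-ph/0608038.

\bibitem{CLR} O.~Costin, J.~L.~Lebowitz, A.~Rokhlenko,
\emph{On the complete ionization of a periodically perturbed quantum system},
arXiv:math-ph/0002003.

\bibitem{FS} P.~Flajolet, R.~Sedgewick,
\emph{Analytic Combinatorics}, Cambridge University Press, 2009, Chapter~VI.

\bibitem{GR} I.~S.~Gradshteyn, I.~M.~Ryzhik,
\emph{Table of Integrals, Series, and Products}, 7th edition, Academic Press, 2007.

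\bibitem{GH} P.~Griffiths, J.~Harris,
\emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{H} J.~S.~Howland,
\emph{Stationary scattering theory for time-dependent Hamiltonians},
Math. Ann. {\bf207} (1974), 315--335.

\bibitem{JK} A.~Jensen, T.~Kato,
\emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions},
Duke Math. J. {\bf46} (1979), 583--611.

\bibitem{DLMF} F.~W.~J.~Olver et al. (eds.),
\emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{V} B.~R.~Vainberg,
\emph{Asymptotic Methods in Equations of Mathematical Physics}, Gordon and Breach, 1989.

\bibitem{Y} K.~Yajima,
\emph{Scattering theory for Schr\"odinger equations with potentials periodic in time},
J. Math. Soc. Japan {\bf29} (1977), 729--743.

\end{thebibliography}

\end{document}
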